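# A short self-contained proof of the exact Gál–Koksma criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. W. Lee recently determined all normalizations for which the Gál–Koksma lemma holds. The hard direction of that proof quotes Tandori's divergence theorem for uniformly bounded orthonormal systems. We prove Lee's full theorem without using any result on orthogonal series. The counterexample is built from one explicit formula, whose terms are bounded, centred and exactly orthonormal. The same argument proves Tandori's theorem.

## 1. The theorem and its background

Let $(X,\Omega,\mu)$ be a measure space with $0<\mu(X)<\infty$. For $k\ge1$, let $F_k:X\to[0,\infty)$ be measurable and let $0\le f_k\le g_k$ be real numbers. Put
$$
\Phi(N)=\sum_{k=1}^N g_k,\qquad D_N=\sum_{k=1}^N(F_k-f_k).
$$
The system is *admissible* if $\Phi(N)\to\infty$ and, for some $K>0$,
$$
\int_X(D_n-D_m)^2\,d\mu\le K\bigl(\Phi(n)-\Phi(m)\bigr)\qquad(1\le m<n).\tag{1}
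$$
A non-decreasing function $H:[1,\infty)\to[1,\infty)$ is a *universal upper-class normalization* if every admissible system satisfies
$$
D_N(x)=O_x\Bigl(H(\Phi(N)+1)+\max_{k\le N}f_k+1\Bigr)\quad\text{for almost every }x.
$$

**Theorem.** *A non-decreasing function $H:[1,\infty)\to[1,\infty)$ is a universal upper-class normalization if and only if*
$$
\sum_{r\ge1}\frac{2^r r^2}{H(2^r)^2}<\infty.\tag{2}
$$
*More precisely:*

**(a)** *If (2) holds, every admissible system satisfies $D_N=o\bigl(H(\Phi(N))\bigr)$ almost everywhere.*

**(b)** *If (2) fails, there is an admissible system on $[0,1]$, with the Borel sets and Lebesgue measure, such that*
$$
0\le F_k\le1,\qquad f_k=\int_0^1F_k\,dx=\tfrac12,\qquad g_k=1,
$$
$$
\int_0^1(D_n-D_m)^2\,dx=\frac{n-m}{36}\qquad(m<n),
$$
*and, for almost every $x$,*
$$
\limsup_{N\to\infty}\frac{|D_N(x)|}{H(\Phi(N)+1)+\max_{k\le N}f_k+1}=\infty.\tag{3}
$$

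This is Lee's theorem [4, Theorem 1], with a slightly stronger conclusion in (a).

### Previous work

The upper bound descends from Rademacher [10], Menshov [6] and Gál–Koksma [1]. Harman [2, Lemma 1.5] proves it for $H(t)$ of order $t^{1/2}(\log t)^{3/2+\varepsilon}$. Lee carries a general $H$ through the same dyadic argument.

For (b), Lee quotes the following result of Tandori [12], in the form recorded by Leindler [5, Satz B].

> If $(l_N)$ is positive and non-decreasing and $\sum_N(\log N/l_N)^2=\infty$, then there is a uniformly bounded real orthonormal system on $[0,1]$ whose partial sums $S_N$ satisfy $\limsup_N|S_N|/l_N=\infty$ almost everywhere.

Lee then centres the system by a signed two-branch lift and rescales it. The difficulty of (b) thus lies in the quoted theorem. I know of no other proof of Lee's theorem.

The finite problem behind Tandori's theorem is to find $n$ uniformly bounded orthonormal functions whose maximal partial sum has size $\sqrt n\log n$ on a set of measure bounded below.

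- Without boundedness, the classical examples use Hilbert-type matrices; see Kashin–Saakyan [3]. Paszkiewicz [9, Lemma 2.1] gives a ternary example, and Solodov [11] gives one generated by an orthogonal matrix.
- Bounded examples go back to Menshov [7]; see also [3].
- The closest modern construction I know is Narayanan's [8, §2], which produces 3-wise independent signs. It gives groups of steps a harmonic bias and rotates the groups at random. It then estimates the resulting correlations and cancels them by successive modifications of the distribution.

### What is new

The contribution is the proof of (b). Formula (6) below solves the finite problem directly, for the whole range of probabilities that (b) requires. Its two parts have covariances
$$
\delta_{mm'}\cdot\frac1L\qquad\text{and}\qquad\delta_{mm'}\Bigl(\delta_{ll'}-\frac1L\Bigr),
$$
which add up to the identity. Consequently there are no correlations to estimate or cancel, no operator norm to bound, no extension of a system to a larger space, and no centring step. The only external result used for (b) is the second Borel–Cantelli lemma.

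The general strategy is classical and is due to the authors above: use a Hilbert-type kernel, spread each function over many steps to make it bounded, and put independent examples on successive blocks. The proof of (a) is standard dyadic chaining, and I claim no new method there.

Sections 2–4 contain the complete proof. Section 5 gives two by-products. Logarithms are natural.

## 2. One block

**Lemma.** *Let $M,L$ be positive integers and let $M/L\le p\le1$. There are $ML$ real orthonormal random variables $\psi_1,\dots,\psi_{ML}$, with mean zero and $|\psi_k|\le3$, such that*
$$
\mathbb P\left(\max_{j\le ML}|\psi_1+\dots+\psi_j|\ge\frac{\log M}{\pi}\sqrt{\frac{ML}{p}}\right)\ge\frac p2 .
$$

**Proof.** We first check that the real $M\times M$ matrix
$$
U_{t,m}=\frac1{M\sin\bigl(\pi(t-m+\frac12)/M\bigr)}\qquad(1\le t,m\le M)\tag{4}
$$
is orthogonal. For real $x$, let $v_x=M^{-1/2}(e^{2\pi ijx/M})_j\in\mathbb C^M$, where $j$ runs from $-\frac{M-1}2$ to $\frac{M-1}2$ in steps of $1$. Summing a geometric progression gives
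$$
\langle v_x,v_y\rangle=\frac{\sin\pi(x-y)}{M\sin(\pi(x-y)/M)}\qquad(0<|x-y|<M).
$$
Hence $(v_m)_{m=1}^M$ and $(v_{t+1/2})_{t=1}^M$ are orthonormal bases, so the matrix $\langle v_{t+1/2},v_m\rangle=(-1)^{t-m}U_{t,m}$ is unitary. Changing the signs of rows and columns shows that $U$ is orthogonal. In particular, $|U_{t,m}|\le1$.

Since $0<\sin u\le u$ on $(0,\pi)$, we also have
$$
\sum_{m=1}^tU_{t,m}\ge\frac1\pi\sum_{j=1}^t\frac1{j-\frac12}\ge\frac{\log(2t+1)}\pi.\tag{5}
$$

Now take the following mutually independent random variables:

- $T$, uniform on $\{1,\dots,M\}$;
- $\eta$, equal to $1$ and $-1$ with probability $p/2$ each, and to $0$ otherwise;
- fair signs $\varepsilon_{m,l}$, for $1\le m\le M$ and $1\le l\le L$.

Write $\bar\varepsilon_m=\frac1L\sum_{l=1}^L\varepsilon_{m,l}$, and define
$$
\boxed{\;\psi_{(m-1)L+l}=\eta\sqrt{\frac{M}{pL}}\;U_{T,m}+\bigl(\varepsilon_{m,l}-\bar\varepsilon_m\bigr).\;}\tag{6}
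$$

*Boundedness and centring.* The first term has modulus at most $1$, because $M\le pL$. The second has modulus at most $2$. Both have mean zero.

*Orthonormality.* The family of first terms is independent of the family of second terms. For two index pairs $(m,l)$ and $(m',l')$, the first terms have covariance
$$
p\cdot\frac M{pL}\cdot\frac1M\sum_{t=1}^MU_{t,m}U_{t,m'}=\frac{\delta_{mm'}}L .
$$
The second terms have covariance $\delta_{mm'}\bigl(\delta_{ll'}-\frac2L+\frac1L\bigr)$. The sum is $\delta_{mm'}\delta_{ll'}$.

*A large partial sum.* For each $m$, the second terms sum to zero over $l$. Therefore
$$
\psi_1+\dots+\psi_{TL}=\eta\sqrt{\frac{ML}p}\,\sum_{m=1}^TU_{T,m}.
$$
The event $\{\eta\ne0,\ T\ge M/2\}$ has probability at least $p/2$. On it, (5) gives the required bound. ∎

## 3. Proof of (b)

Suppose (2) fails. For $r\ge1$, put
$$
q_r=\frac{2^rr^2}{H(2^{r+1})^2},\qquad Q_r=q_1+\dots+q_r,\qquad p_r=\frac{q_r}{Q_r}\in(0,1].
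$$
The number $q_r$ is at least one eighth of the $(r+1)$-st term of (2), so $Q_r\to\infty$. Abel's classical argument shows that $\sum p_r=\infty$: for every $a$,
$$
\sum_{a<r\le b}p_r\ge\frac{Q_b-Q_a}{Q_b}\longrightarrow1\qquad(b\to\infty).
$$

Factor $2^r=M_rL_r$ with $M_r=2^{\lceil r/4\rceil}$, and let
$$
R=\{r\ge1:\ p_r\ge M_r/L_r\}.
$$
Since $M_r/L_r\le4\cdot2^{-r/2}$ is summable, we still have $\sum_{r\in R}p_r=\infty$.

Define $(\psi_k)_{k\ge1}$ independently on the blocks $2^r\le k<2^{r+1}$, $r\ge0$. For $r\in R$, use the Lemma with parameters $M_r,L_r,p_r$. On all other blocks, use independent fair signs. This requires only countably many independent, finitely valued random variables, which we realize as Borel functions on $[0,1]$.

The $\psi_k$ have mean zero and are bounded by $3$. They are orthonormal, because different blocks are independent and centred. Set
$$
F_k=\frac12+\frac{\psi_k}6,\qquad f_k=\frac12,\qquad g_k=1.
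$$
Then $\Phi(N)=N$ and $D_N=\frac16\sum_{k\le N}\psi_k$. Every assertion of (b) except (3) follows immediately.

To prove (3), put
$$
\lambda_r=\frac r{20}\sqrt{\frac{2^r}{p_r}}=\frac{\sqrt{Q_r}}{20}\,H(2^{r+1}).
$$
We have $\frac1\pi\log M_r\ge\frac{r\log2}{4\pi}\ge\frac r{20}$. By the Lemma, the independent events
$$
E_r=\Bigl\{\max_{2^r\le N<2^{r+1}}|D_N-D_{2^r-1}|\ge\lambda_r/6\Bigr\}\qquad(r\in R)
$$
satisfy $\mathbb P(E_r)\ge p_r/2$. By the second Borel–Cantelli lemma, almost surely infinitely many of them occur. The triangle inequality then shows that, almost surely,
$$
\max_{1\le N<2^{r+1}}|D_N|\ge\frac{\lambda_r}{12}=\frac{\sqrt{Q_r}}{240}\,H(2^{r+1})\quad\text{for infinitely many }r.\tag{7}
$$
For $N<2^{r+1}$, the denominator in (3) is $H(N+1)+\frac32\le\frac52H(2^{r+1})$. Since $Q_r\to\infty$, the ratios in (3) are almost surely unbounded. This proves (3). ∎

## 4. Proof of (a)

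Fix $r\ge1$ with $\Phi(1)<2^r$, and put
$$
J=\{N\ge1:\Phi(N)<2^r\},\qquad G_r=\max_{N\in J}|D_N-D_1|.
$$
For $0\le s\le r$, partition the finite set $J$ according to the value of $\lfloor\Phi(N)/2^s\rfloor$. This gives at most $2^{r-s}$ intervals, which we call *$s$-cells*. The partitions are nested. Let $a_s(N)$ be the first element of the $s$-cell containing $N$, and let $b(N)$ be the last element of its $0$-cell. Note that $a_r(N)=1$.

If $m\le n$ lie in one $0$-cell, then $F_k\ge0$ and $f_k\le g_k$ give
$$
D_n-D_m\ge-(\Phi(n)-\Phi(m))\ge-1.
$$
Thus $D_{a_0(N)}-1\le D_N\le D_{b(N)}+1$, and telescoping gives
$$
|D_N-D_1|\le1+|D_{b(N)}-D_{a_0(N)}|+\sum_{s=0}^{r-1}|D_{a_s(N)}-D_{a_{s+1}(N)}|.
$$

As $N$ varies in $J$, the term with index $s$ ranges over at most $2^{r-s}$ functions. By (1), each has squared $L^2$ norm at most $K2^{s+1}$. A maximum of squares is at most their sum, so the maximum of this term over $N$ has squared norm at most $K2^{r+1}$. In the same way, $\max_N|D_{b(N)}-D_{a_0(N)}|$ has squared norm at most $K2^r$. Hence
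$$
\|G_r\|_2\le\mu(X)^{1/2}+(r+1)\sqrt{K2^{r+1}}=O(r2^{r/2}).
$$

By (2), the series $\sum_rG_{r+1}^2/H(2^r)^2$, taken over all large $r$, has finite integral. Its terms therefore tend to zero almost everywhere. Condition (2) also forces $H(2^r)\to\infty$. For large $N$, choose $r$ with $2^r\le\Phi(N)<2^{r+1}$. Then, almost everywhere,
$$
\frac{|D_N|}{H(\Phi(N))}\le\frac{|D_1|+G_{r+1}}{H(2^r)}\longrightarrow0 .
$$
This proves (a) and completes the proof of the Theorem. ∎

## 5. Two by-products

**Tandori's theorem.** Let $(l_N)$ be as in the statement quoted in Section 1, and take $H(t)=l_{\lfloor t\rfloor}/l_1$. Since
$$
\sum_{2^r\le N<2^{r+1}}\Bigl(\frac{\log N}{l_N}\Bigr)^2\le\frac{2^r(r+1)^2}{l_{2^r}^2},
$$
condition (2) fails. By (7), the system of Section 3 satisfies $\limsup_N|\psi_1+\dots+\psi_N|/l_N=\infty$ almost everywhere. This is Tandori's theorem, with mean-zero functions bounded by $3$.

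**Pairwise independent events.** In many applications the $F_k$ are indicator functions. Random rounding shows that the criterion remains sharp in that case.

**Corollary.** *If (2) fails, there are pairwise independent Borel sets $A_k\subset[0,1]$ of measure $\frac12$ such that, almost everywhere,*
$$
\limsup_{N\to\infty}\frac{\bigl|\sum_{k\le N}\mathbf 1_{A_k}-N/2\bigr|}{H(N+1)}=\infty .
$$

**Proof.** Realize the system of Section 3 on $[0,1]$ together with uniform $[0,1]$-valued variables $V_1,V_2,\dots$, independent of it and of each other. Let $A_k=\{V_k<F_k\}$. Then
$$
\mathbb P(A_k)=\mathbb EF_k=\tfrac12,\qquad \mathbb P(A_j\cap A_k)=\mathbb E(F_jF_k)=\tfrac14\quad(j\ne k).
$$
Conditionally on $(F_k)$, the sum $W_N=\sum_{k\le N}(\mathbf 1_{A_k}-F_k)$ has independent centred terms of variance at most $\frac14$. Kolmogorov's maximal inequality therefore gives $\mathbb P(\max_{N\le n}|W_N|\ge u)\le n/(4u^2)$ for $u>0$. In particular,
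$$
\mathbb P\Bigl(\max_{N<2^{r+1}}|W_N|\ge\lambda_r/24\Bigr)=O(2^r/\lambda_r^2)=O(r^{-2}).
$$
Almost surely only finitely many of these events occur. By (7), almost surely
$$
\max_{N<2^{r+1}}|D_N+W_N|\ge\frac{\sqrt{Q_r}}{480}\,H(2^{r+1})\quad\text{for infinitely many }r.
$$
Since $D_N+W_N=\sum_{k\le N}\mathbf 1_{A_k}-N/2$ and $Q_r\to\infty$, the result follows. ∎
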